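\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\add}{\mathsf{add}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sub}{\mathsf{sub}}
\newcommand{\SUB}{\mathsf{SUB}}
\newcommand{\fac}{\mathsf{fac}}
\newcommand{\FAC}{\mathsf{FAC}}
\newcommand{\Filt}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[A short proof of a Ringel duality formula]{A short proof of Ringel duality\\ over ideally ordered monomial algebras}
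\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalck and Karmazyn attached a quasi-hereditary algebra $E_R$ to each ideally ordered monomial algebra $R$ and showed that its Ringel dual is $E_{R^{\op}}^{\op}$. We give a short proof of every part of their theorem. The main step classifies the torsionless $R$-modules directly, by splitting off a largest summand.

As an application, we extend the derived equivalence in their theorem to all finite dimensional algebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A quasi-hereditary algebra $A$ has a characteristic tilting module $T$, and with it a \emph{Ringel dual} $\mathfrak{R}(A):=\End_A(T)^{\op}$, see \cite{Ringel}. Since $T$ is built from iterated universal extensions, a closed formula for $\mathfrak{R}(A)$ requires some special structure. Kalck and Karmazyn \cite{KK} found such a formula for a class of algebras suggested by chains of rational curves on surfaces. The purpose of this paper is to give a simpler proof of their result.

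The setting is as follows. Let $R$ be a finite dimensional monomial algebra over a field $k$, that is, a path algebra modulo an ideal generated by paths.

\begin{defn}[{\cite[Definition 1.1]{KK}}]
The algebra $R$ is \emph{ideally ordered} if, whenever two paths $p,q$ end at the same vertex, one of the modules $Rp$, $Rq$ is an epimorphic image of the other.
\end{defn}

Examples include Nakayama algebras, truncated path algebras and Kn\"orrer invariant algebras, see \cite[Example 1.4]{KK}.

A module is \emph{torsionless} if it embeds in some $R^n$. Write $\sub(R)$ for the category of these modules, let $\SUB(R)$ be the direct sum of one copy of each indecomposable torsionless module, and put
\[
E_R:=\End_R(\SUB(R)).
\]
The \emph{ideal layer ordering} on the indecomposables is given by the function $\dim R-\dim U$. Thus $U<V$ if and only if $\dim U>\dim V$.

\begin{thm}[Kalck--Karmazyn]\label{T:Intro}
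For an ideally ordered monomial algebra $R$, the ideal layer ordering makes $E_R$ a quasi-hereditary algebra of global dimension at most $2$, and
\[
\mathfrak{R}(E_R)\cong E_{R^{\op}}^{\op}.
\]
\end{thm}

We prove the detailed form of this result, \cite[Theorem 5.1]{KK}, which is stated below as Theorem \ref{T:Main}.

\subsection*{Earlier proofs}
The proof in \cite{KK} works with an auxiliary endomorphism algebra, built from the principal ideals of $R$. It analyses these ideals by rewriting their generators, constructs minimal approximations, and uses a Serre quotient to embed $\sub(R^{\op})$ in $\add T$. It then counts the summands of $T$, using Ringel's theorem \cite{RingelRepDim} that $R$ and $R^{\op}$ have equally many indecomposable torsionless modules. Only this final count shows that torsionless modules are sums of principal ideals, and so that the auxiliary algebra is $E_R$.

Coulembier \cite{Coulembier} proves a Ringel duality formula for a much larger class of algebras, defined by systems of ideals, which extends the formula of Conde and Erdmann \cite{CondeErdmann} for Auslander--Dlab--Ringel algebras. His proof establishes a double centraliser property for an explicit bimodule. According to \cite[Remark 1.3]{KK}, the algebras $E_R$ appear to belong to this class. To deduce Theorem \ref{T:Intro} in this way one must still determine the torsionless modules, and then match $E_R$ and $E_{R^{\op}}$ with dual systems of ideals.

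\subsection*{The present proof}
We determine the torsionless modules first. This takes one paragraph (Proposition \ref{P:Torsionless}): embed the module in as small a sum of modules $Rp$ as possible, and observe that the largest summand splits off. We then view $E_R$-modules as functors on $\sub(R)$. The modules with standard and with costandard filtrations are read off from Yoneda's lemma (Proposition \ref{P:Filt}). This identifies $\add T$ with the functors $U\mapsto aU^m$, where $a$ is a matrix over $R$, and the Ringel duality formula follows by putting $U=R$.

The argument needs no auxiliary algebra, rewriting of generators, quotient category or count of summands. It works over any field, and the only results quoted are the general facts (Q1)--(Q3) in Section \ref{S:QH}. In Section \ref{S:Applications} the same functors answer a question raised in \cite[Remark 5.3(3)]{KK}.

\subsection*{Ideas from earlier work}
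We keep several ideas from \cite{KK}. The maps $\pi_U$ and $\iota_U$ below are the approximations used there. The descriptions of the standard and costandard modules and of $\Filt(\nabla)$ follow \cite[Remarks 2.10, 2.15 and 3.7, Proposition 3.4]{KK}, and a similar $\Ext^1$ computation occurs in \cite{Coulembier}. This way of producing quasi-hereditary algebras goes back to Iyama \cite{Iyama} and Ringel \cite{RingelStrong}; see also Tsukamoto \cite{Tsukamoto}. Proposition \ref{P:Matrices} is \cite[Proposition 4.6]{KK} with a matrix proof. It reflects the full faithfulness of intermediate extension, for which see \cite[Section 2]{CBS}.

Splitting off a largest cyclic summand is the classical method for finite abelian $p$-groups and for Nakayama algebras. Proposition \ref{P:Torsionless} should also be compared with the theorem of Zimmermann Huisgen \cite{ZH} that \emph{second} syzygies over any monomial algebra are sums of modules $Rp$, which we do not use.

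\subsection*{Conventions}
Modules are finite dimensional left modules, and $\dagger$ denotes $\Hom_k(-,k)$. We write $\sub(X)$ and $\fac(X)$ for the categories of objects isomorphic to subobjects, respectively quotients, of finite powers of $X$. A \emph{path} always means a path which is non-zero in $R$, and $e$ always denotes a path of length zero. The path $pq$ is $q$ followed by $p$, so the paths ending at $e$ form a basis of $eR$. The left annihilator of $p$ is $\ann(p)$. Numbered references to \cite{KK} are to the arXiv version.

\section{Torsionless modules over ideally ordered monomial algebras}

In this section and the next, $R$ is an ideally ordered monomial algebra. Since the paths form a basis of $R$, the left and right annihilators of a path $p$ are spanned by paths. For the same reason, the unique maximal submodule of $Rp$ decomposes as
\begin{equation}\label{E:Rad}
\rad Rp=\bigoplus_{\alpha}R\alpha p,
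\end{equation}
where $\alpha$ runs over the arrows with $\alpha p\neq0$.

\begin{lem}\label{L:Ann}
Let $p\in eR$ and $q$ be paths with $\dim Rq\le\dim Rp$. Then $\ann(p)$ annihilates $eRq$. In particular, the left annihilators of the paths in $eR$ form a chain.
\end{lem}

\begin{proof}
The space $eRq$ is spanned by paths; let $r$ be one of them. Then $\dim Rr\le\dim Rp$. So there is an epimorphism $Rp\to Rr$, because one in the other direction would be invertible. It sends $p$ to a generator, which has the form $\lambda r+(\text{longer paths})$ with $\lambda\ne0$. A path $s$ with $sp=0$ annihilates this generator, and comparing lengths gives $sr=0$. Such paths $s$ span $\ann(p)$.
\end{proof}

The next proposition is the main step of the paper.

\begin{prop}\label{P:Torsionless}
Every indecomposable torsionless module $U$ is isomorphic to $Rp$ for some path $p$.
\end{prop}

\begin{proof}
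As $R=\bigoplus_e Re$, there are embeddings $U\subseteq Rp_1\oplus\dots\oplus Rp_n$ with all $p_i$ paths. Choose one whose target has least dimension. Then each projection $U\to Rp_i$ is surjective, since otherwise we could replace $Rp_i$ by its radical \eqref{E:Rad}. Number the summands so that $Rp_1$ has the largest dimension, say $p_1\in eR$, and choose $u\in eU$ with first component $p_1$. The $i$-th component of $u$ lies in $eRp_i$, so $\ann(p_1)u=0$ by Lemma \ref{L:Ann}. Hence $p_1\mapsto u$ defines a section of the projection $U\to Rp_1$, and $U\cong Rp_1$.
\end{proof}

In particular $E_R$ is finite dimensional, and each indecomposable torsionless module $U$ has a one dimensional top, so that $\End_R(U)/\rad\End_R(U)=k$.

\begin{cor}\label{C:Chain}
If $U$ is indecomposable and torsionless, then the submodules $K\subseteq U$ with $U/K$ torsionless form a chain.
\end{cor}

\begin{proof}
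As $U$ is a quotient of some $Re$, it suffices to treat $U=Re$. A non-zero torsionless quotient $Re/K$ has the same simple top as $Re$, so it is isomorphic to $Rp$ for a path $p\in eR$. By Lemma \ref{L:Ann} with $q=p$, the class of $e$ in $Re/K$ is annihilated by $\ann(p)$. Thus $\ann(p)\cap Re\subseteq K$, and equality holds because both sides have codimension $\dim Rp$. These submodules form a chain by Lemma \ref{L:Ann}.
\end{proof}

Let $\pi_U\colon U\to U'$ be the quotient by the smallest non-zero member of this chain. Then $U'$ is zero or indecomposable, and the sequence $U\to U'\to U''\to\dots\to0$ runs through all torsionless quotients of $U$. Let $\iota_U\colon\rad U\to U$ be the inclusion. For every torsionless $V$ we have
\begin{equation}\label{E:Factor}
\begin{aligned}
U\to V\text{ is not injective}&\iff\text{it factors through }\pi_U,\\
V\to U\text{ is not surjective}&\iff\text{it factors through }\iota_U.
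\end{aligned}
\end{equation}

These results also apply to right modules, by the following fact. It is stated without proof in \cite[Remark 5.3(6)]{KK}, as a possible substitute for Ringel's theorem.

\begin{lem}\label{L:Op}
The algebra $R^{\op}$ is ideally ordered.
\end{lem}

\begin{proof}
It suffices to show that any two paths $q,q'\in Re$ have comparable right annihilators. If not, there are paths $p,p'\in eR$ with $qp=0\ne q'p$ and $q'p'=0\ne qp'$. Then $\ann(p)$ and $\ann(p')$ are incomparable, contrary to Lemma \ref{L:Ann}.
\end{proof}

\section{The strongly quasi-hereditary structure}\label{S:QH}

In this section we find the standard and costandard $E_R$-modules, and the modules filtered by them. We begin by recalling the terminology.

Let $A$ be a finite dimensional algebra whose simple modules $S_i$ are partially ordered. The \emph{standard module} $\Delta_i$ is the largest quotient of the projective cover $P_i$ of $S_i$ with all composition factors $\le S_i$. The \emph{costandard module} $\nabla_i$ is the largest submodule of the injective envelope of $S_i$ with this property. Write $\Filt(\Delta)$ and $\Filt(\nabla)$ for the categories of modules filtered by standard, respectively costandard, modules. The order is \emph{adapted} if any module whose top and socle are incomparable simple modules has a composition factor greater than one of the two.

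\begin{defn}
The algebra $A$ is \emph{quasi-hereditary} if the order is adapted, $A\in\Filt(\Delta)$, and $\End_A(\Delta_i)=k$ for all $i$. It is then called
\begin{itemize}
\item \emph{left strongly} quasi-hereditary if each $\Delta_i$ has projective dimension at most $1$, and \emph{right strongly} quasi-hereditary if each $\nabla_i$ has injective dimension at most $1$, see \cite{RingelStrong};
\item \emph{left ultra strongly} quasi-hereditary if $P_i\in\Filt(\nabla)$ whenever $\nabla_i$ is simple, see \cite{Conde} and \cite[Definition 3.3]{KK}.
\end{itemize}
\end{defn}

Note that $\End_A(\Delta_i)=\Hom_A(P_i,\Delta_i)$. We use three standard facts about a quasi-hereditary algebra $A$.
\begin{itemize}
\item[(Q1)] A module $X$ lies in $\Filt(\nabla)$ if and only if $\Ext^1_A(\Delta_i,X)=0$ for all $i$. It lies in $\Filt(\Delta)$ if and only if $\Ext^1_A(X,\nabla_i)=0$ for all $i$. See \cite[Theorem 4]{Ringel} and its dual.
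\item[(Q2)] We have $\Filt(\Delta)\cap\Filt(\nabla)=\add T$ for a basic tilting module $T$, the \emph{characteristic tilting module} \cite[Theorem 5]{Ringel}. As for any tilting module, $K^b(\add T)\simeq K^b(\add A)$, see \cite[Section III.2]{Happel}.
\item[(Q3)] Refining the order does not change the standard modules \cite[Section 1]{DR}.
\end{itemize}

Now put $E:=E_R$. We identify $E$-modules with $k$-linear functors $F$ from $\sub(R)$ to finite dimensional vector spaces, by the usual equivalence $F\mapsto F(\SUB(R))$. The projective and injective modules are
\[
P(U):=\Hom_R(U,-)\quad\text{and}\quad I(U):=\Hom_R(-,U)^\dagger\qquad(U\in\sub(R)),
\]
and Yoneda's lemma gives $\Hom_E(P(U),F)=F(U)$ and $\Hom_E(F,I(U))=F(U)^\dagger$. The simple modules $S(U)$ are labelled by the indecomposable $U$, and $S(U)$ has multiplicity $\dim F(U)$ in $F$. The forgetful functor is
\[
M:=P(R)=Ee_0,
\]
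where $e_0\in E$ is the projection onto the summand $R$ of $\SUB(R)$.

\begin{prop}\label{P:QH}
The ideal layer ordering makes $E$ left and right strongly quasi-hereditary. The maps $\pi_U$ and $\iota_U$ induce exact sequences
\begin{equation}\label{E:Res}
\begin{gathered}
0\to P(U')\to P(U)\to\Delta(U)\to0,\\
0\to\nabla(U)\to I(U)\to I(\rad U)\to0.
\end{gathered}
\end{equation}
\end{prop}

\begin{proof}
As $\pi_U$ is surjective and $\iota_U$ is injective, we may define modules $\Delta(U)$ and $\nabla(U)$ by \eqref{E:Res}. By \eqref{E:Factor},
\begin{equation}\label{E:Values}
\begin{aligned}
\Delta(U)(V)&=\Hom_R(U,V)/\{\text{non-injective maps}\},\\
\nabla(U)(V)^\dagger&=\Hom_R(V,U)/\{\text{non-surjective maps}\}.
\end{aligned}
\end{equation}
Both spaces equal $k$ for $V=U$. For any other indecomposable $V$ they vanish unless $\dim V>\dim U$. So in both modules $S(U)$ occurs once, and all other composition factors are smaller. On the other hand, the simple modules in the top of $P(U')$ and in the socle of $I(\rad U)$ are greater than $S(U)$. Hence $\Delta(U)$ and $\nabla(U)$ are the standard and costandard modules, and $\End_E(\Delta(U))=k$.

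The module $P(U)$ is filtered by $\Delta(U),\Delta(U'),\Delta(U''),\dots$. Finally, the order is adapted: a quotient of $P(U)$ with a composition factor incomparable to $S(U)$ is not a quotient of $\Delta(U)$, so it has the composition factor $S(U')>S(U)$.
\end{proof}

\begin{prop}\label{P:Filt}
We have $\Filt(\nabla)=\fac(M)$ and $\Filt(\Delta)=\sub(M)=\sub(E)$.
\end{prop}

\begin{proof}
By \eqref{E:Res} and Yoneda's lemma,
\[
\Ext^1_E(\Delta(U),F)=\coker F(\pi_U),\qquad
\Ext^1_E(F,\nabla(U))=(\ker F(\iota_U))^\dagger.
\]
Quotients of $M^n$ preserve surjections, and subfunctors of representable functors preserve injections. So (Q1) gives $\fac(M)\subseteq\Filt(\nabla)$ and $\sub(M)\subseteq\sub(E)\subseteq\Filt(\Delta)$.

Let $F\in\Filt(\nabla)$, so that every $F(\pi_V)$ is surjective. The projective cover $Re\to U$ of an indecomposable $U$ is, up to isomorphism, a composite of maps $\pi_V$. Hence $F(Re)\to F(U)$ is surjective. Thus $F$ is generated by $F(R)$, which means that $F\in\fac(M)$.

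It remains to show $\Filt(\Delta)\subseteq\sub(M)$. Choose $0\neq x\in\ker\pi_U$. By \eqref{E:Factor}, the kernel of $P(U)\to M$, $f\mapsto f(x)$, consists exactly of the non-injective maps. So $\Delta(U)$ embeds in $M$. Now suppose that $0\to G\to F\to\Delta(U)\to0$ is exact and that $G$ embeds in $M^n$. This embedding extends to $F$, as $\Ext^1_E(\Delta(U),M)=0$. Together with $F\to\Delta(U)\subseteq M$, the extension embeds $F$ in $M^{n+1}$. Induction on the length of a filtration finishes the proof.
\end{proof}

\section{An equivalence from matrices}

In this section $R$ may be any finite dimensional algebra. We continue to work with functors on $\sub(R)$, and $M$ is the forgetful functor. For each functor $F$, right multiplication on $R$ makes $F(R)$ a right $R$-module.

By Yoneda's lemma, a morphism $M^m\to M^n$ is left multiplication by an $n\times m$ matrix $a$ over $R$. Its image is the functor
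\[
T_a\colon U\longmapsto aU^m\subseteq U^n.
\]
Up to isomorphism, these images are exactly the objects of $\sub(M)\cap\fac(M)$.

\begin{prop}\label{P:Matrices}
Evaluation at $R$ is an equivalence $\sub(M)\cap\fac(M)\to\sub(R^{\op})$.
\end{prop}

\begin{proof}
The modules $T_a(R)=aR^m$ are precisely the submodules of the free right modules $R^n$, so the functor is well defined and essentially surjective. It is faithful because $T_a$, being a quotient of $M^m$, is generated by $T_a(R)$.

Let $g\colon aR^m\to bR^{l}$ be a map of right modules. As $R^m$ is free, there is a matrix $c$ with $g(ax)=bcx$ for all $x\in R^m$. In particular, $ax=0$ implies $bcx=0$ for $x\in R^m$. If $U\subseteq R^N$, then the same implication holds for $x\in U^m$, as one sees in each of the $N$ coordinates. So $ax\mapsto bcx$ defines a natural transformation $T_a\to T_b$, and its value at $R$ is $g$.
\end{proof}

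\section{Proof of the Ringel duality formula}

We can now prove the detailed form of Theorem \ref{T:Intro}. A \emph{principal left ideal} is one of the form $Rx$, where $0\ne x\in\varepsilon R$ for a primitive idempotent $\varepsilon$. We write $R^\dagger$ for the dual of the right module $R$, and $\FAC(R^\dagger)$ for the sum of one copy of each indecomposable in $\fac(R^\dagger)$.

\begin{thm}[{\cite[Theorem 5.1]{KK}}]\label{T:Main}
If $R$ is an ideally ordered monomial algebra, then $E_R$ is quasi-hereditary for the ideal layer ordering, and
\[
\mathfrak{R}(E_R)\cong\End_R(\FAC(R^\dagger))\cong E_{R^{\op}}^{\op}.
\]
The characteristic tilting module $T$ induces an equivalence
\[
D^b(\sub(R))\simeq D^b(\fac(R^\dagger)),
\]
where both categories carry the split exact structure. In addition:
\begin{itemize}
\item[(a)] Up to isomorphism, the indecomposable torsionless modules, the principal left ideals and the ideals $Rp$ with $p$ a path are the same. So $E_R$ is also the endomorphism algebra of the sum of one copy of each principal left ideal.
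\item[(b)] For the ideal layer ordering, $E_R$ is left strongly, right strongly and left ultra strongly quasi-hereditary. Its global dimension is at most $2$.
\item[(c)] Suppose that $R$ is local, and that $V$ embeds in $U$ whenever there is a surjection $U\to V$ of principal left ideals. Then no other order makes $E_R$ quasi-hereditary.
\item[(d)] We have $\add T=\sub(E_Re_0)\cap\fac(E_Re_0)$. An indecomposable module is a summand of $T$ if and only if it is both a submodule and a quotient of $E_Re_0$.
\item[(e)] We have $\Filt(\Delta)=\sub(T)=\sub(E_Re_0)=\sub(E_R)$ and $\Filt(\nabla)=\fac(T)=\fac(E_Re_0)$.
\end{itemize}
\end{thm}

\begin{proof}
The algebra $E=E_R$ is quasi-hereditary by Proposition \ref{P:QH}. Propositions \ref{P:Filt} and \ref{P:Matrices} and the duality $\dagger$ give
\begin{equation}\label{E:Main}
\add T=\sub(M)\cap\fac(M)\simeq\sub(R^{\op})\simeq\fac(R^\dagger)^{\op}.
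\end{equation}
Taking endomorphism algebras of basic additive generators yields the formula for $\mathfrak{R}(E)$. For a split exact structure $D^b=K^b$, so the derived equivalence is the opposite of
\[
K^b(\sub(R))^{\op}\simeq K^b(\add E)\simeq K^b(\add T)\simeq K^b(\fac(R^\dagger))^{\op}.
\]

(a) A principal left ideal is torsionless and has a simple top, so it is indecomposable. Now apply Proposition \ref{P:Torsionless}.

(b) The first two properties are in Proposition \ref{P:QH}. If $Re\to U$ is a projective cover, then $\nabla(U)(Re)\ne0$ by \eqref{E:Values}. So if $\nabla(U)$ is simple, then $U\cong Re$ and $P(U)\in\fac(M)=\Filt(\nabla)$. This is the third property. Every syzygy lies in $\sub(E)=\Filt(\Delta)$, so has projective dimension at most $1$. Hence the global dimension is at most $2$.

(c) As $R$ is local, the indecomposable torsionless modules are $U_0,\dots,U_t$, where $U_0=R$, $U_{i+1}=U_i'$ and $U_{t+1}=0$. The ideal layer ordering is $U_0<\dots<U_t$. Suppose that a different order $\prec$ makes $E$ quasi-hereditary. It has a total refinement different from $<$, so by (Q3) we may assume that it is total.

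Among the $U_i$ with $i<t$ and $U_{i+1}\prec U_i$, take the greatest with respect to $\prec$. If $U_j\succ U_i$, then this choice forces $U_j\prec U_{j+1}\prec\dots\prec U_t$. This chain cannot contain $U_{i+1}$, so $j\ge i+2$. By Corollary \ref{C:Chain}, every map from $U_i$ to such a $U_j$ factors through $U_i\to U_{i+2}$. The standard module $\Delta^{\prec}(U_i)$ is the quotient of $P(U_i)$ by the subfunctor which these maps generate, so it surjects onto $P(U_i)/P(U_{i+2})$.

By hypothesis there is an endomorphism $U_i\twoheadrightarrow U_{i+1}\hookrightarrow U_i$. This map and the identity show that both inclusions
\[
P(U_{i+2})(U_i)\subset P(U_{i+1})(U_i)\subset P(U_i)(U_i)
\]
are strict. Hence $\End_E(\Delta^{\prec}(U_i))=\Delta^{\prec}(U_i)(U_i)$ has dimension at least $2$, a contradiction.

(d) The equality is part of \eqref{E:Main}, and it gives the `if' statement. By Lemma \ref{L:Op} and Proposition \ref{P:Torsionless}, each indecomposable in $\sub(R^{\op})$ is isomorphic to $qR=T_q(R)$ for a path $q$. So each indecomposable summand of $T$ is isomorphic to some $T_q$, which is the image of an endomorphism of $M=Ee_0$.

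(e) By \eqref{E:Main} we have $M\in\add T$ and $T\in\sub(M)\cap\fac(M)$. Hence $\sub(T)=\sub(M)$ and $\fac(T)=\fac(M)$. The remaining equalities are Proposition \ref{P:Filt}.
\end{proof}

\section{An example and an application}\label{S:Applications}

\subsection{A Kn\"orrer invariant algebra}
The proof of (d) shows that the indecomposable summands of $T$ are the subspaces $q\cdot\SUB(R)$, where $q$ is a path. The simple module $S(U)$ occurs in this summand $\dim qU$ times.

\begin{ex}
Let $R=k\langle x,y\rangle/(x^2,y^3,xy,y^2x)$, with basis $1,x,y,yx,y^2$. The indecomposable torsionless left modules are $R$, $Rx$ and $Ryx$, and the right ones are $R$, $yR$ and $xR$. So $T=T_1\oplus T_y\oplus T_x$, and these summands have dimension vectors $(5,2,1)$, $(3,1,0)$ and $(1,0,0)$. This agrees with the table for $\Lambda_{[3,2]}$ in \cite[Section 6.2]{KK}.
\end{ex}

\subsection{The derived equivalence for arbitrary algebras}
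Kalck and Karmazyn ask in \cite[Remark 5.3(3)]{KK} how generally the derived equivalence of Theorem \ref{T:Main} holds. It needs no hypothesis on $R$. The rigidity argument below resembles the one for intermediate extensions in \cite{CBS}.

\begin{prop}
For every finite dimensional algebra $R$ there is a triangle equivalence $K^b(\sub(R))\simeq K^b(\fac(R^\dagger))$.
\end{prop}

\begin{proof}
Let $\mathcal{A}$ be the abelian category of $k$-linear functors from $\sub(R)$ to vector spaces. Let $\mathcal{P}\simeq\sub(R)^{\op}$ consist of the projective objects $P(U)$, and put $\mathcal{T}:=\sub(M)\cap\fac(M)$. By Proposition \ref{P:Matrices}, $\mathcal{T}\simeq\fac(R^\dagger)^{\op}$.

Given an $n\times m$ matrix $a$, let $U$ be the largest torsionless quotient of the left module $R^m/R^na$. The kernel of $a\colon M^m\to M^n$ is $\Hom_R(R^m/R^na,-)=P(U)$, so there is an exact sequence
\begin{equation}\label{E:Tilt}
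0\to P(U)\to P(R^m)\to T_a\to0.
\end{equation}
Every torsionless $U$ occurs here: take $a$ to be a presentation matrix of $U$.

By \eqref{E:Tilt}, $T_a$ has projective dimension at most $1$, and $\Ext^1(T_a,T_b)$ is the cokernel of $T_b(R^m)\to T_b(U)$. This cokernel is zero, as $T_b$ preserves surjections. So all $\Ext^{i}$ with $i>0$ vanish on $\mathcal{T}$, as they do on $\mathcal{P}$. By induction on the length of complexes, $K^b(\mathcal{T})$ and $K^b(\mathcal{P})$ are therefore equivalent to the triangulated subcategories of $D^b(\mathcal{A})$ generated by $\mathcal{T}$ and by $\mathcal{P}$; compare \cite[Section III.2]{Happel}. These subcategories coincide by \eqref{E:Tilt}, whose middle term lies in both $\mathcal{P}$ and $\mathcal{T}$.
\end{proof}

\end{document}
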